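\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[Smooth Calabi-Yau complete intersections]{Smooth compactifications of Calabi-Yau complete intersection threefolds}
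\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Fredrickson's smoothness theorem for Calabi-Yau threefold hypersurfaces in $\Delta$-maximal fans to complete intersections of any codimension. The polytope $\Delta$ need not be reflexive, and the equations need not come from a nef-partition. As a consequence, a generic well-formed anticanonical complete intersection threefold with canonical singularities in a complete simplicial toric variety, with no component in the toric boundary, has a crepant resolution by toric blowups.
\end{abstract}
\maketitle

\section{Introduction}

The constructions of Batyrev \cite{Ba} and of Batyrev and Borisov \cite{Bo,BB} produce smooth Calabi-Yau threefolds as hypersurfaces and complete intersections in toric varieties. We begin with a setup that contains both. Let $N$ be a lattice of rank $d=n+r$, where $r\geq 1$, and let $M$ be its dual. Let $\Sigma$ be a complete simplicial fan in $N_\RR$ with primitive ray generators $v_1,\dots,v_q$. The Cox ring $\CC[x_1,\dots,x_q]$ of the toric variety $X=X(\Sigma)$ is graded by $\Cl(X)$. (We use \cite{CLS} as our reference for toric geometry.)

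Choose effective classes $L_1,\dots,L_r\in\Cl(X)$ with
$$L_1+\cdots+L_r=-K_X,$$
and let $f_i$ be a linear combination of all the monomials of degree $L_i$, with generic coefficients. We call the subscheme $Y\subseteq X$ defined by
$$f_1=\cdots=f_r=0$$
a \emph{generic anticanonical complete intersection}. Each monomial of the product $f_1\cdots f_r$ can be written as $\prod_j x_j^{\langle m,v_j\rangle+1}$ for a unique $m\in M$. Let $P\subseteq M_\RR$ be the convex hull of these points $m$. If the origin is an interior point of $P$, then
$$\Delta=P^*=\{v\in N_\RR \mid \langle m,v\rangle\geq -1 \text{ for all } m\in P\}$$
is a polytope with rational vertices. Following Fredrickson \cite{Fr}, we call $\Sigma$ \emph{$\Delta$-maximal} if its rays are exactly the rays through the nonzero lattice points of $\Delta$. Such a fan need not be projective, and its cones need not lie over faces of $\Delta$.

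\bigskip

The main result of this paper is that \emph{if $n=3$ and $\Sigma$ is $\Delta$-maximal, then $Y$ is smooth of dimension three and avoids the singular locus of $X$} (Theorem \ref{main}). There is no condition on $r$, no nefness condition on the $L_i$, and no assumption that $\Delta$ is reflexive. As already happens for nef-partitions, $Y$ may be empty or disconnected.

For $r=1$ and reflexive $\Delta$, this is Fredrickson's theorem \cite[Theorem 4.9]{Fr}, and the case of projective fans is also proved by MacFadden and Sheridan \cite{MS}. When $r=1$, reflexivity is in fact automatic by a theorem of Skarke \cite{Sk}, so our result is new for $r\geq 2$. In that range, smoothness is known for nef-partitions of reflexive polytopes when $\Sigma$ is an MPCP resolution, that is, a projective $\Delta$-maximal fan refining the fan over the faces of $\Delta$ \cite{BB}. Fredrickson suggested treating arbitrary $\Delta$-maximal fans for nef-partitions, and Corollary \ref{nef} does this. Complete intersections which are not nef arise as deformations of toric hypersurfaces \cite{Ma1}. Mavlyutov \cite{Ma2} extended nef-partitions to non-reflexive polytopes. Artebani, Comparin and Guilbot \cite{ACG} obtain Calabi-Yau varieties from a related generalization, under the hypothesis that the complete intersection is quasismooth. Here quasismoothness is part of the conclusion.

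\bigskip

The paper is organized as follows.

Section 2 allows $n$ to be arbitrary. We show that $Y$ has the expected dimension and that its singular locus has codimension at least three (Propositions \ref{ambient} and \ref{codim}).

In Sections 3 and 4 we take $n=3$. In Section 3 we attach to a singular point of $Y$ a finite set of exponent vectors with four combinatorial properties (Proposition \ref{config}). In Section 4 we prove that no set has all four, which gives the main result.

Section 5 contains examples. They show that $\Delta$ can fail to be reflexive, and that the theorem is false for fourfolds and for incomplete linear systems.

In Section 6 we drop the maximality hypothesis. We show that if $Y$ is a well-formed threefold with canonical singularities and no component in the toric boundary, then toric blowups give a crepant resolution of $Y$ (Theorem \ref{crepant}).

\bigskip

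The difficulty is that the systems $|L_i|$ have base points on $Y$, where Bertini's theorem gives no information. The proof in \cite{Fr} starts from an MPCP resolution, where there are no base points, and crosses walls in the secondary fan. When $\Delta$ is not reflexive there is no such fan to start from. We argue instead at a single point. If $Y$ were singular there, we would be able to construct a monomial of one of the degrees $L_i$ which is missing from $f_i$.

\section{Complete intersections and their singular locus}

We write $\NN=\ZZ_{\geq 0}$. For a finite set $V$, a subset $U\subseteq V$ and $w\in\RR^V$, put $w(U)=\sum_{j\in U}w_j$. The indicator vector of $U$ is $\one_U$, and the standard basis vectors are $e_j$. The torus orbit of a cone $\sigma\in\Sigma$ is $\orb(\sigma)$.

Genericity will be used only through the following form of Bertini's theorem, applied finitely many times: nonzero Laurent polynomials with independent generic coefficients have linearly independent differentials at each of their common zeros in the torus.

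For $v\in N_\RR$ define
$$\varphi(v)=-\min_{m\in P}\langle m,v\rangle .$$
This function is integral on $N$. For $w\in\RR^q$, let $\ord_w f$ be the smallest weight of a monomial of $f$ when $x_j$ has weight $w_j$. The definition of $P$ gives
\begin{equation}\label{phi}
\varphi\Bigl(\sum_j w_jv_j\Bigr)=\sum_j w_j-\sum_{i=1}^r\ord_w f_i .
\end{equation}
We will need only a local form of $\Delta$-maximality.

\begin{definition}
The fan $\Sigma$ is \emph{maximal along $Y$} if, for every cone $\sigma\in\Sigma$ whose orbit meets $Y$, we have $\varphi=1$ at the ray generators of $\sigma$ and $\varphi\geq 2$ at all other nonzero lattice points of $\sigma$.
\end{definition}

If the origin is interior to $P$, then $\varphi$ is positive away from the origin and $\Delta=\{\varphi\leq 1\}$. Thus a $\Delta$-maximal fan is maximal along $Y$. In Sections 2 and 3 we assume that $\Sigma$ is maximal along $Y$.

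The proof of the second part of the next result adapts the parallelepiped argument of \cite[Proposition 2.2]{Fr}, for which Fredrickson credits Nill.

\begin{prop}\label{ambient}
\begin{enumerate}
\item $Y$ has pure dimension $n$, and no component of $Y$ lies in the toric boundary.
\item $\dim (Y\cap\Sing X)\leq n-4$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the orbit of $\sigma=\Cone(v_1,\dots,v_k)$ meets $Y$, and that exactly $c$ of the $f_i$ vanish identically on this orbit. By Bertini's theorem,
$$\dim (Y\cap\orb(\sigma))=(d-k)-(r-c)=n-(k-c).$$
If $k>0$, then \eqref{phi} gives $1\leq\varphi(v_1+\cdots+v_k)\leq k-c$. Every component of $Y$ has dimension at least $n$, so part 1 follows.

If $\sigma$ is not unimodular, it contains a nonzero lattice point $v=\sum_{j\leq k} w_jv_j$ with $0\leq w_j<1$. Put $w'_j=1-w_j$ for $j\leq k$, and $v'=\sum_{j\leq k} w'_jv_j$. Neither $v$ nor $v'$ is zero or a ray generator. Since $v\in N$, all monomials of $f_i$ have the same $w$-weight modulo $\ZZ$. Hence $\ord_wf_i+\ord_{w'}f_i$ is a nonnegative integer, and it is positive if $f_i$ vanishes on $\orb(\sigma)$. Therefore $4\leq\varphi(v)+\varphi(v')\leq k-c$, which proves part 2.
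\end{proof}

To study the Jacobian of the $f_i$ we use the Cayley trick one stratum at a time, as in the quasismoothness criteria of \cite[Section 1.4]{ACG}. Introduce variables $x_{q+1},\dots,x_{q+r}$, let $J=\{1,\dots,q+r\}$, and set
$$W=x_{q+1}f_1+\cdots+x_{q+r}f_r .$$
Let $G=\Cl(X)\oplus\ZZ$, a group of rank $\rho=q-d+1$. Give $x_j$ the degree $\delta_j\in G$, where $\delta_j=(\deg x_j,0)$ for $j\leq q$ and $\delta_{q+i}=(-L_i,1)$. Then $W$ is a generic combination of \emph{all} the monomials of degree $\delta=(0,1)$, and
\begin{equation}\label{count}
\sum_{j\in J}\delta_j=r\delta,\qquad |J|=\rho+2r+n-1 .
\end{equation}

Let $\Omega\subseteq\CC^J$ be the open set where $(x_1,\dots,x_q)$ lies over a point of $X$ and $x_{q+1},\dots,x_{q+r}$ are not all zero. Let $\Crit W$ be the critical locus of $W$ in $\Omega$. Its image in $X$ is the set of points of $Y$ at which the Jacobian of $f_1,\dots,f_r$ has rank less than $r$.

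Fix a point $z\in\Crit W$. We partition $J$ into three sets:
\begin{itemize}
\item $S$ is the set of $j$ with $z_j\neq 0$.
\item $I$ is the set of $j\notin S$ for which the restriction $g_j$ of $\partial W/\partial x_j$ to the coordinate torus $(\CC^*)^S$ is not identically zero.
\item $V$ is the set of remaining indices.
\end{itemize}
Let $\Gamma=\sum_{j\in S}\NN\delta_j\subseteq G$, and define
$$h=r+1-|I|,\qquad \A=\Bigl\{\alpha\in\NN^V \Bigm| \delta-\sum_{j\in V}\alpha_j\delta_j\in\Gamma\Bigr\}.$$
Thus the finite set $\A$ records the exponents, in the variables of $V$, of those monomials of $W$ which involve no variable of $I$.

\begin{lemma}\label{weights}
The set $\A$ has the following properties.
\begin{enumerate}
\item[(A1)] $\alpha(V)\geq 2$ for all $\alpha\in\A$.
\item[(A2)] If $w\in\NN^V$ and an integer $\omega\geq 1$ satisfy $w\cdot\alpha\geq\omega$ for all $\alpha\in\A$, then $w(V)\geq (h-1)\omega+2$.
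\end{enumerate}
\end{lemma}

\begin{proof}
Both $W$ and its differential vanish at $z$. By Bertini's theorem $W$ vanishes identically on $(\CC^*)^S$, so $0\notin\A$. By the definition of $V$, no $e_j$ lies in $\A$. This proves (A1).

For (A2), extend $w$ to $J$ by giving it the value $\omega$ on $I$ and $0$ on $S$. Every monomial of $W$ then has weight at least $\omega$, so $\ord_wf_i\geq\omega-w_{q+i}$. The lattice point $v=\sum_{j\leq q}w_jv_j$ lies in the cone whose orbit contains the image of $z$. By \eqref{phi},
$$\varphi(v)\leq w(J)-r\omega=w(V)-(h-1)\omega .$$
Some index $q+i$ belongs to $S$, and for this index $\ord_wf_i>0$. So $v\neq 0$. If $v$ were a ray generator, then \eqref{phi} would give $\varphi(v)\leq 0$, contrary to maximality. Hence $\varphi(v)\geq 2$.
\end{proof}

\begin{prop}\label{codim}
We have $\dim\Crit W\leq\rho+n-3$. The singular locus of $Y$ has dimension at most $n-3$.
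\end{prop}

\begin{proof}
Taking $w=\one_V$ and $\omega=2$ in (A2) gives $|V|\geq 2h$. The critical points in $(\CC^*)^S$ are the common zeros of the $g_j$ for $j\in I$. These polynomials have independent generic coefficients, so their zero set has dimension
\begin{equation}\label{dimension}
|S|-|I|=|J|-|V|-2|I|=\rho+n-3-(|V|-2h).
\end{equation}
This applies to each coordinate torus that meets $\Crit W$, and proves the first statement. The group $\Hom(G,\CC^*)$ has dimension $\rho$ and acts on $\Omega$ with finite stabilizers. It preserves $\Crit W$ and each fiber of $\Omega\to X$. So the image of $\Crit W$ in $X$ has dimension at most $n-3$, and we conclude by Proposition \ref{ambient}.
\end{proof}

\section{Configurations coming from singular threefolds}

From now on $n=3$. For any finite set $\A\subseteq\NN^V$, call a subset $U\subseteq V$ \emph{free} if no element of $\A$ is supported in $U$. Call $j\in V\setminus U$ a \emph{neighbor} of $U$ if $\A$ contains a vector $e_j+\beta$ with $\beta$ supported in $U$. Under (A1), such a $\beta$ is nonzero.

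\begin{definition}
A \emph{singular configuration} is a finite set $\A\subseteq\NN^V$, where $|V|=2h$, which satisfies (A1), (A2) and the following two conditions.
\begin{enumerate}
\item[(A3)] Every free set $U$ has at least $|U|$ neighbors.
\item[(A4)] Let $\mu\in\NN^V$, and suppose that
$$\mu+\one_V=\sum_{\alpha\in\A}c_\alpha\alpha,\qquad c_\alpha\in\RR_{\geq 0},\qquad \sum_\alpha c_\alpha\leq h .$$
If $\mu$ is congruent modulo $2$ to the sum of an odd number of vectors $\alpha$ with $c_\alpha>0$, then $\mu\in\A$.
\end{enumerate}
\end{definition}

Condition (A3) is the classical constraint on the monomials of an isolated singularity; see for instance \cite{KS}. Condition (A4) is where the completeness of the linear systems enters. We keep the point $z\in\Crit W$ and the notation of Section 2, and verify these conditions for the set $\A$ defined there.

\begin{lemma}\label{basic}
\begin{enumerate}
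\item The degrees $\delta_j$ with $j\in S$ generate $G$.
\item For each $k\in I$ there are exponent vectors $u_k^+,u_k^-\in\NN^S$ of monomials of $g_k$ such that the differences $u_k^+-u_k^-$ form a basis of the kernel of the degree map $\RR^S\to G_\RR$.
\item $|V|=2h$, and {\rm(A3)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{ambient}, $X$ is smooth at the image of $z$. So the classes $\deg x_j$ with $j\in S$ and $j\leq q$ generate $\Cl(X)$. Since $S$ also contains some index $q+i$, part 1 follows.

The differentials of the $g_k$ are independent at $z$. Since $g_k(z)=0$, the differential of $g_k$ in logarithmic coordinates is a linear combination of differences of exponent vectors of $g_k$. Expanding the wedge product of the differentials, we find one difference $u_k^+-u_k^-$ for each $k$ such that these differences are independent. They lie in the kernel of the degree map, which has dimension $|S|-\rho$. Comparing with \eqref{dimension} and $|V|\geq 2h$, we get $|S|-|I|=\rho$ and $|V|=2h$. This also proves part 2.

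If $U$ is free, then $W$ vanishes on $(\CC^*)^S\times\CC^U\subseteq\Omega$. So does $\partial W/\partial x_j$, unless $j\in I$ or $j$ is a neighbor of $U$. If $U$ has $\ell$ neighbors, then $\Crit W$ has dimension at least $|S|+|U|-|I|-\ell=\rho+|U|-\ell$ at $z$. Proposition \ref{codim} now gives $\ell\geq|U|$.
\end{proof}

Define
$$\kappa=\sum_{k\in I}(\delta-\delta_k)-\sum_{j\in S}\delta_j=\sum_{j\in V}\delta_j-(h-1)\delta ,$$
where the second equality follows from \eqref{count}. The next lemma produces monomials. It combines the standard device of rounding into a parallelepiped with a parity argument on the boundary.

\begin{lemma}\label{rounding}
Let $\eta\in G$, and suppose that $\eta-\kappa=\sum_{j\in S}\theta_j\delta_j$ in $G_\RR$ with all $\theta_j\geq 0$. If $\eta\in 2G+\sum_{\theta_j>0}\ZZ\delta_j$, then $\eta\in\Gamma$.
\end{lemma}

\begin{proof}
By part 1 of Lemma \ref{basic}, there is a vector $a\in\ZZ^S$ of degree $\eta$ such that $a_j$ is even whenever $\theta_j=0$. The vectors $u_k^\pm$ have degree $\delta-\delta_k$. By part 2 of the same lemma, there are real numbers $t_k$ with
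$$a+\one_S=\theta+\sum_{k\in I}\bigl(t_ku_k^++(1-t_k)u_k^-\bigr).$$
For each $t_k\notin\ZZ$, add an integer multiple of $u_k^+-u_k^-$ to both sides so that $0<t_k<1$. For each $t_k\in\ZZ$, add an \emph{even} multiple so that $t_k\in\{0,1\}$. This replaces $a$ with a vector $a'\in\ZZ^S$ of degree $\eta$ whose entries are all at least $-1$.

Suppose that $a'_j=-1$. Then $\theta_j=0$, and the $j$th entries of $u_k^+$ and $u_k^-$ vanish whenever $t_k\notin\ZZ$. Hence $a'_j\equiv a_j\equiv 0$ modulo $2$, a contradiction. Thus $a'\in\NN^S$.
\end{proof}

\begin{lemma}\label{effective}
The degree $\delta$ lies in the real cone $\Cone(\Gamma)\subseteq G_\RR$.
\end{lemma}

\begin{proof}
The cone is rational and full-dimensional. If it does not contain $\delta$, then one of its facets is defined by a surjection $\gamma\colon G\to\ZZ$ with $\gamma\geq 0$ on $\Gamma$ and $\gamma(\delta)<0$.

We claim that $\gamma(\kappa)\geq-1$. Otherwise, choose $\eta\in G$ with $\gamma(\eta)=-1$, so that $\gamma(\eta-\kappa)>0$. Add to $\eta$ a large multiple of the sum of those $\delta_j$, $j\in S$, which lie in the facet. Then $\eta-\kappa$ is interior to the cone, so Lemma \ref{rounding} applies with all $\theta_j>0$. It gives $\eta\in\Gamma$, although $\gamma(\eta)=-1$. This proves the claim.

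Put $w_j=-\gamma(\delta_j)$ for $j\in V$, and $\omega=-\gamma(\delta)\geq 1$. Then $w\cdot\alpha\geq\omega$ for all $\alpha\in\A$, and the claim says that $w(V)\leq(h-1)\omega+1$. The truncated vector $w'_j=\min(\max(w_j,0),\omega)$ also satisfies $w'\cdot\alpha\geq\omega$ for all $\alpha\in\A$. For $t\geq 1$, the set $\{w\leq -t\}$ is free and its neighbors lie in $\{w\geq\omega+t\}$. By (A3),
$$w(V)-w'(V)=\sum_{t\geq 1}\bigl(|\{w\geq\omega+t\}|-|\{w\leq-t\}|\bigr)\geq 0 .$$
So $w'$ violates (A2).
\end{proof}

\begin{prop}\label{config}
If $n=3$ and $z\in\Crit W$, then $\A$ is a singular configuration.
\end{prop}

\begin{proof}
Only (A4) remains. For $\beta\in\NN^V$ write $\eta_\beta=\delta-\sum_{j\in V}\beta_j\delta_j$. Given $\mu$ and $c_\alpha$ as in (A4), we have
$$\eta_\mu-\kappa=\sum_\alpha c_\alpha\eta_\alpha+\Bigl(h-\sum_\alpha c_\alpha\Bigr)\delta$$
in $G_\RR$. Write each $\eta_\alpha$ as a nonnegative integer combination of the $\delta_j$ with $j\in S$. By Lemma \ref{effective}, we can also write $\delta$ as a nonnegative real combination of them. This gives $\eta_\mu-\kappa=\sum_{j\in S}\theta_j\delta_j$ with $\theta\geq 0$, where $\eta_\alpha\in\sum_{\theta_j>0}\ZZ\delta_j$ whenever $c_\alpha>0$. By the parity hypothesis, $\eta_\mu$ is congruent modulo $2G$ to a sum of such $\eta_\alpha$. Lemma \ref{rounding} gives $\eta_\mu\in\Gamma$, which means that $\mu\in\A$.
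\end{proof}

\section{Proof of main result via trees and matchings}

In this section we show that singular configurations do not exist. Suppose otherwise, and fix a singular configuration $\A\subseteq\NN^V$ with $h$ as small as possible. The aim is to use (A4) to place $0$ or some $e_i$ in $\A$, contradicting (A1).

Applying (A2) with $\omega=1$ to the indicator vector of the complement of a free set, we see that
\begin{equation}\label{nofree}
\text{every free set has fewer than $h$ elements.}
\end{equation}
Distinct $i,j\in V$ are \emph{adjacent}, and form an \emph{edge}, if $e_i+e_j\in\A$. Matchings always refer to this graph. We will often use the identity
\begin{equation}\label{layers}
w(U)=\int_0^\infty\bigl(|\{j\in U\mid w_j\geq t\}|-|\{j\in U\mid w_j\leq -t\}|\bigr)\,dt ,
\end{equation}
whose integrand is a left-continuous step function.

\subsection{Odd Configurations}

We first see what prevents us from taking $\mu=0$ in (A4).

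\begin{lemma}\label{odd}
There is a subset $O\subseteq V$ such that $\alpha(O)$ is odd for every $\alpha\in\A$.
\end{lemma}

\begin{proof}
Let $w\in\RR^V$ be nonzero, with $w\cdot\alpha\geq 0$ for all $\alpha\in\A$. We claim that $w(V)>0$. For $t>0$, the set $\{w\leq-t\}$ is free and its neighbors lie in $\{w\geq t\}$. By (A3) and \eqref{layers}, $w(V)\geq 0$.

Suppose that $w(V)=0$. Then $|\{w=t\}|=|\{w=-t\}|$ for every $t>0$. For $U\subseteq\{w=-t\}$, the free set $U\cup\{w<-t\}$ therefore has at least $|U|$ neighbors in $\{w=t\}$. Since $w\geq 0$ on $\A$, each of these is adjacent to an element of $U$. By Hall's theorem, there is a perfect matching between $V_+=\{w>0\}$ and $V_-=\{w<0\}$.

Let $V_0=\{w=0\}$, and let $\A_0$ consist of the elements of $\A$ supported in $V_0$. Every other element of $\A$ has a positive entry in $V_+$. We check that $\A_0\subseteq\NN^{V_0}$ is a singular configuration, with $h-|V_+|$ in place of $h$. Condition (A1) is clear. For (A2), extend a weight vector by $\omega$ on $V_+$ and by $0$ on $V_-$. For (A3), if $U\subseteq V_0$ is free then so is $U\cup V_-$, and any neighbor of $U\cup V_-$ outside $V_+$ is a neighbor of $U$ for $\A_0$. For (A4), add the edges of the matching to the given combination, each with coefficient $1$. This contradicts the minimality of $h$ and proves the claim.

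By the claim, $\one_V$ is interior to $\Cone(\A)$. So $\one_V=\sum c_\alpha\alpha$ with every $c_\alpha>0$, and $\sum c_\alpha\leq h$ by (A1). As $0\notin\A$, condition (A4) shows that no sum of an odd number of elements of $\A$ is zero modulo $2$. Hence the equations $\chi\cdot\alpha=1$, for $\alpha\in\A$, have a common solution $\chi\in\mathbb{F}_2^V$. Let $O$ be its support.
\end{proof}

Fix such a set $O$, and let $E=V\setminus O$. Then $E$ is free, and every edge joins $O$ to $E$. By (A1), the vector $w^\circ=\one_O+2\cdot\one_E$ satisfies $w^\circ\cdot\alpha\geq 3$ for all $\alpha\in\A$.

\begin{lemma}\label{matching}
We have $|O|=h+1$ and $|E|=h-1$, and some matching covers $E$.
\end{lemma}

\begin{proof}
Condition (A2) gives $|O|\geq h+1$ when applied to $\one_O$ with $\omega=1$. It gives $2h+|E|\geq 3h-1$ when applied to $w^\circ$ with $\omega=3$. Both must be equalities. For $F\subseteq E$, let $F'$ be the set of elements adjacent to some element of $F$. The vector $w^\circ-\one_F+\one_{F'}$ has positive entries and weight at least $3$ on every edge, hence on all of $\A$. By (A2), $|F'|\geq|F|$, so Hall's theorem applies.
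\end{proof}

\subsection{Trees}

By a \emph{tree} we mean a nonempty set $A\subseteq O$ together with a set $E(A)\subseteq E$ of \emph{links}. Each link $p$ has two chosen \emph{ends} in $A$, both adjacent to $p$, and the links are required to make $A$ a tree in the usual sense. Write $\bar A=A\cup E(A)$. For any $j\in A$, the set $\bar A\setminus\{j\}$ has a perfect matching, which pairs each link with its end farther from $j$.

The next lemma records what prevents us from taking $\mu=e_i$ in (A4), with $i$ in a given tree.

\begin{lemma}\label{tree}
Let $A$ be a tree and let $R=V\setminus\bar A$. There is a vector $w\in\RR^{A\cup R}$, with a constant value $a$ on $A$, such that:
\begin{enumerate}
\item[(i)] $w\cdot\alpha\geq 0$ for every $\alpha\in\A$ supported in $A\cup R$.
\item[(ii)] $2a+w(R)\leq 0$.
\item[(iii)] If $2a+w(R)=0$, and $w(R)=w_j$ for some $j\in R$ such that $R\setminus\{j\}$ has a perfect matching, then $a>0$.
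\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi(\alpha)=(\alpha(A),\alpha|_R)\in\ZZ\oplus\ZZ^R$. Let $C$ be the cone generated by the $\pi(\alpha)$ for $\alpha\in\A$ supported in $A\cup R$. If $(2,\one_R)\notin C$, a separating functional gives $w$ with strict inequality in (ii), and we are done. Otherwise, let $w$ be a functional, possibly zero, defining the smallest face of $C$ that contains $(2,\one_R)$. Then (i) and (ii) hold. Let $\B$ be the set of $\alpha\in\A$ supported in $A\cup R$ with $w\cdot\alpha=0$. There are coefficients $c_\alpha>0$ with
\begin{equation}\label{xi}
\sum_{\alpha\in\B}c_\alpha\alpha=\xi+\one_R,\qquad \xi\in\RR_{\geq 0}^A,\qquad \xi(A)=2 .
\end{equation}

We claim that no sum $\nu$ of elements of $\B$ has $\pi(\nu)\equiv(1,0)$ modulo $2$. Suppose that $\nu$ is such a sum. Note that $\nu$ vanishes at every point of $A$ where $\xi$ does. We choose a weighted centroid of $A$ as follows. Each link separates $A$ into two parts. Orient it toward the part on which $\xi$ has the larger sum or, in case of a tie, toward the part on which $\nu$ has odd sum. Let $i\in A$ be a sink for this orientation.

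For a link $p$, let $U_p$ be the part not containing $i$, and put $m_p=\xi(U_p)$. Each $U_p$ is contained in $U_{p'}$ for a link $p'$ ending at $i$. It follows that $0\leq m_p\leq 1$, and that $\nu(U_p)$ is even if $m_p$ is $0$ or $1$. Let $j_p$ be the end of $p$ in $U_p$, and let $k_p$ be its other end. Adding
$$\sum_{p\in E(A)}\bigl((1-m_p)(e_p+e_{j_p})+m_p(e_p+e_{k_p})\bigr)$$
to \eqref{xi} expresses $e_i+\one_V$ as a nonnegative combination of elements of $\A$. The coefficients have sum at most $h$, because $w^\circ\cdot(e_i+\one_V)=3h$. Moreover,
$$e_i\equiv\nu+\sum_{p\,:\,\nu(U_p)\text{ odd}}\bigl((e_p+e_{j_p})+(e_p+e_{k_p})\bigr)\pmod 2 .$$
Every element of $\A$ on the right has a positive coefficient in our combination. Summing the entries in $O$ shows that there is an odd number of them. Then (A4) gives $e_i\in\A$, contrary to (A1). This proves the claim.

By the claim and linear algebra over $\mathbb{F}_2$, there is a set $R'\subseteq R$ such that $\alpha(A)+\alpha(R')$ is even for all $\alpha\in\B$. Let $O'\subseteq R$ be the symmetric difference of $R'$ and $R\cap O$. Then $\alpha(O')$ is odd for all $\alpha\in\B$.

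In the situation of (iii), the $h-|A|$ edges of the matching all have weight zero. They belong to $\B$, so each has exactly one endpoint in $O'$. From each edge choose the endpoint of negative weight or, if both weights are zero, the endpoint outside $O'$. Together with $A$, these form a set with $h$ elements. By \eqref{nofree}, this set supports some $\alpha\in\A$. If $a\leq 0$, then $\alpha\in\B$ and $\alpha(O')=0$, a contradiction.
\end{proof}

\subsection{Splittings and Loads}

A \emph{splitting} is a pair of trees $A,B$ with $\bar A\cap\bar B=\emptyset$ such that $V'=V\setminus(\bar A\cup\bar B)$ has a perfect matching. Write $Z=A\cup B$. A \emph{load} on the splitting is a vector $\theta\in\RR^Z_{\geq 0}$ such that
$$\theta(Z)=3\qquad\text{and}\qquad\theta+\lambda\one_{V'}\in\Cone(\A)\ \text{ for some } 0\leq\lambda<1 .$$

Given a splitting and a load, apply Lemma \ref{tree} to $A$, so that $R=\bar B\cup V'$. Put $b=\max_{j\in B}w_j$ and $s=w(V')$. Applying (i) to the edges of the matchings gives $s\geq 0$ and $w(\bar B)\geq b$. Applying it to the load gives $\theta(A)a+\theta(B)b+\lambda s\geq 0$. Hence
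\begin{equation}\label{key}
0\geq 2a+w(R)\geq 2a+b+s\geq(\theta(B)-1)(a-b)+(1-\lambda)s .
\end{equation}
Also, (iii) implies that
\begin{equation}\label{tight}
\text{if } w(R)=b=-2a, \text{ then } a>0 .
\end{equation}

\begin{lemma}\label{exists}
There is a splitting with a load such that every element adjacent to a point of $Z$ lies in $E(A)\cup E(B)$.
\end{lemma}

\begin{proof}
Take a matching that covers $E$, and regard the two unmatched elements of $O$ as one-point trees. If some $p\in E$ is not yet a link and is adjacent to a point of one of the trees, attach the partner of $p$ to that tree, using $p$ as the link. When this process stops, we have a splitting with the required adjacency property.

It suffices to find $\theta\in\RR^Z_{\geq 0}$ with $\theta(Z)=4$ and $\theta+\one_{V'}\in\Cone(\A)$, since $\frac34\theta$ is then a load. If there is none, a separating hyperplane gives $w\in\RR^{Z\cup V'}$ which is nonnegative on the elements of $\A$ supported in $Z\cup V'$ and satisfies
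$$w(V')<4c,\qquad\text{where } c=-\max_{j\in Z}w_j .$$
Because $V'$ has a perfect matching, the integrand of \eqref{layers} for $V'$ is nonnegative. In particular $c>0$.

For $0<t\leq 2c$, the set $U=Z\cup\{j\in V'\mid w_j\leq-t\}$ is free. Let $j\in V'$ be a neighbor of $U$, by way of $e_j+\beta\in\A$. As $j$ is not adjacent to any point of $Z$, either $\beta(V')\geq 1$ or $\beta(Z)\geq 2$. In both cases $w_j\geq t$. The other neighbors of $U$ are among the $|Z|-2$ links. By (A3), the integrand is at least $2$ on $(0,2c]$. Thus $w(V')\geq 4c$, a contradiction.
\end{proof}

\begin{lemma}\label{crossing}
If a splitting has a load with $\theta(B)>1$, then some element outside $E(A)$ is adjacent to a point of $A$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{key}, $b\geq a$. If $a\geq 0$, then \eqref{key} forces $a=b=w(R)=0$, contradicting \eqref{tight}. So we may rescale $w$ to have $a=-1$ and $b\geq-1$. For $t>0$ put
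\begin{align*}
d_1(t)&=|\{j\in R\cap O\mid w_j\geq t\}|-|\{j\in R\cap E\mid w_j\leq-t\}|,\\
d_2(t)&=|\{j\in R\cap E\mid w_j\geq t\}|-|\{j\in R\cap O\mid w_j\leq-t\}|.
\end{align*}
There is a matching which covers all of $R$ except one point of $B$ of weight $b$. Hence $d_1(t)\geq 0$ for all $t>0$, and $d_2(t)\geq 0$ for $t>1$.

We claim that
\begin{equation}\label{shift}
d_1(t)+d_2(t')\geq 1\qquad\text{for } 0<t\leq 2 \text{ and } t\leq t'\leq t+1 .
\end{equation}
The set
$$U=A\cup\{j\in R\cap E\mid w_j\leq-t\}\cup\{j\in R\cap O\mid w_j\leq-t'\}$$
is free. Let $j\in R$ be a neighbor of $U$, by way of $e_j+\beta\in\A$. By our assumption, either $\beta(R)\geq 1$ or $\beta(A)\geq 2$, so $w_j\geq t$. If $j\in E$, then $\beta(O)$ is odd. In that case $\beta$ involves a point of $R\cap O$, or it involves both a point of $A$ and a point of $R\cap E$, or $\beta(A)\geq 3$. Each possibility gives $w_j\geq t'$. At most $|A|-1$ neighbors lie outside $R$, so (A3) gives \eqref{shift}.

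By \eqref{layers} and (ii), $\int_0^\infty(d_1+d_2)\,dt=w(R)\leq 2$. Together with the case $t'=t$ of \eqref{shift}, this shows that $d_1+d_2=1$ on $(0,2]$ and $d_2=0$ on $(2,\infty)$. The case $t'=t+1$ then gives $d_2(t)\leq d_2(t+1)$ for $t\in(0,2]$. So $d_2(t)\leq d_2(t+2)=0$ for $0<t\leq 1$. Taking $t$ small, we find that
$$A\cup\{j\in R\cap E\mid w_j\leq 0\}\cup\{j\in R\cap O\mid w_j<0\}$$
has at least $|A|+|R\cap E|=h$ elements. By (i), an element of $\A$ supported in this set would be supported in $E$. So the set is free, contradicting \eqref{nofree}.
\end{proof}

A \emph{tripod} consists of three trees $A_1,A_2,A_3$, an element $p\in E$, and points $j_k\in A_k$ adjacent to $p$. We require the sets $\bar A_1,\bar A_2,\bar A_3,\{p\}$ to be disjoint, and the complement $V'$ of their union to have a perfect matching. Joining any two of the trees by the link $p$ gives a splitting. These three splittings have the same loads. A load is \emph{balanced} if $\theta(A_k)=1$ for $k=1,2,3$.

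\begin{lemma}\label{tripod}
There is a tripod with a balanced load.
\end{lemma}

\begin{proof}
Take the splitting and the load $\theta$ of Lemma \ref{exists}. Among all splittings with the same set $Z$ and the same set of links, choose one with $\theta(B)>1$ and $|B|$ minimal. By Lemma \ref{crossing}, some link $p$ of $B$ is adjacent to a point of $A$. Removing $p$ divides $B$ into trees $A_2$ and $A_3$, which form a tripod with $A_1=A$ and $p$. Put $m_k=\theta(A_k)$. Then $m_1<2$, and minimality gives $m_2\leq 1$ and $m_3\leq 1$.

Apply Lemma \ref{tree} to $A$, and let $b_k$ be the maximum of $w$ on $A_k$ for $k=2,3$. Since $w(\bar A_k)\geq b_k$,
\begin{align*}
0\geq 2a+w(R)&\geq 2a+b_2+b_3+w_p+s\\
&=(m_1a+m_2b_2+m_3b_3+\lambda s)+(1-\lambda)s\\
&\quad+(2-m_1)(a+w_p)+\sum_{k=2,3}(1-m_k)(b_k+w_p).
\end{align*}
The first term in the last expression is nonnegative because $\theta$ is a load. The numbers $a+w_p$ and $b_k+w_p$ are nonnegative because $p$ is adjacent to $j_1,j_2,j_3$. Hence every term vanishes, and both inequalities are equalities. This gives $s=0$, $w_p=-a$ and $b_2,b_3\geq a$. The vanishing of the first term then gives $a\leq 0$.

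If $m_2<1$, then $b_2=-w_p=a$, so $w(R)=b_3=b$. Now \eqref{tight} gives $a>0$, a contradiction. Thus $m_2=1$, and in the same way $m_3=1$.
\end{proof}

\subsection{Proof of main result}

\begin{prop}\label{none}
There are no singular configurations.
\end{prop}

\begin{proof}
We continue with the configuration $\A$ fixed above. By Lemma \ref{tripod}, we may choose a tripod which has a balanced load and for which $Z=A_1\cup A_2\cup A_3$ is as small as possible.

We first show that its balanced load is unique. Let $\theta$ be any balanced load. Let $j\neq j_k$ be a leaf of $A_k$, joined to $j'$ by a link $p'$, and put $\theta'=\theta+\theta_j(e_{j'}-e_j)$. Then
$$\theta'+\lambda\one_{V'}+\theta_j(e_j+e_{p'})=\theta+\lambda\one_{V'}+\theta_j(e_{j'}+e_{p'})\in\Cone(\A).$$
If $\theta_j<1$, we could move $j$ and $p'$ into $V'$. The result would be a smaller tripod with the balanced load $\theta'$, where $\max(\lambda,\theta_j)$ replaces $\lambda$. So $\theta_j=1$ at every such leaf. Let $i_k$ be such a leaf of $A_k$, or let $i_k=j_k$ if $A_k$ is a single point. Then $\theta=e_{i_1}+e_{i_2}+e_{i_3}$ is the only balanced load.

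Next we construct a second load. Fix a perfect matching of $V'$, which has $h-|Z|+1$ edges. Let $\A'$ be the set of elements of $\A$ supported in $(Z\setminus\{i_1\})\cup V'$. We claim that some nonnegative combination of elements of $\A'$ is nonzero on $Z$ and has equal entries at the two endpoints of each edge of the matching. If not, Farkas' lemma gives $u\in\RR^{V'}$, with sum zero on each of these edges, such that
$$u\cdot\alpha|_{V'}\geq\alpha(Z)\qquad\text{for all }\alpha\in\A'.$$
From each edge choose the endpoint where $u$ is negative or, if $u$ vanishes at both, the endpoint in $E$. Together with $Z\setminus\{i_1\}$, these form a set with $h$ elements. By the inequality, an element of $\A$ supported in this set would be supported in $E$. So the set is free, contradicting \eqref{nofree}. This proves the claim.

After rescaling and adding multiples of the edges, we obtain $\xi\in\RR^Z_{\geq 0}$ with $\xi(Z)=3$, $\xi_{i_1}=0$, and $\xi+\lambda'\one_{V'}\in\Cone(\A)$ for some $\lambda'\geq 0$. For small $\epsilon>0$, the vector $\theta^\epsilon=(1-\epsilon)\theta+\epsilon\xi$ is a load different from $\theta$. It is not balanced, so $\theta^\epsilon(A_k)>1$ for some $k$.

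Consider the splitting in which $B=A_k$ and $A$ is formed from the other two trees, and fix a vector $w$ given by Lemma \ref{tree}. Since $\theta(B)=1$, inequality \eqref{key} for $\theta$ gives $w(R)=b=-2a$. By \eqref{tight}, $a>0>b$. Inequality \eqref{key} for $\theta^\epsilon$ now gives
$$0\geq(\theta^\epsilon(B)-1)(a-b)>0,$$
a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $\Sigma$ be a complete simplicial fan of dimension $r+3$, not necessarily projective, and let $X=X(\Sigma)$. Let $Y\subseteq X$ be the generic complete intersection of effective classes $L_1,\dots,L_r$ with sum $-K_X$. Suppose that the origin is interior to $P$ and $\Sigma$ is $\Delta$-maximal for $\Delta=P^*$, or more generally that $\Sigma$ is maximal along $Y$.

Then $X$ is smooth along $Y$, and the hypersurfaces $f_i=0$ are smooth and meet transversally at every point of $Y$. In particular, $Y$ is smooth of pure dimension three with trivial canonical bundle. No component of $Y$ lies in the toric boundary.
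\end{thm}

\begin{proof}
Proposition \ref{ambient} shows that $Y$ avoids $\Sing X$, and also gives the last statement. By Propositions \ref{config} and \ref{none}, $\Crit W$ is empty, so the Jacobian of $f_1,\dots,f_r$ has rank $r$ along $Y$. The canonical bundle is trivial by adjunction.
\end{proof}

The following case includes all nef-partitions. For $r=1$ it is the smoothness theorem of \cite{Fr}.

\begin{corollary}\label{nef}
Let $\Delta\subseteq N_\RR$ be a reflexive polytope of dimension $r+3$, and let $\Delta^*=P_1+\cdots+P_r$ be a Minkowski sum of lattice polytopes. Let $\Sigma$ be any $\Delta$-maximal fan. Then the closures in $X(\Sigma)$ of generic hypersurfaces in the torus with Newton polytopes $P_1,\dots,P_r$ intersect in a smooth threefold with trivial canonical bundle, unless their intersection is empty.
\end{corollary}

\begin{proof}
Let $D_j$ be the toric divisor of $v_j$, put $a_{ij}=-\min\langle P_i,v_j\rangle$, and let $L_i$ be the class of $\sum_ja_{ij}D_j$. Since $\sum_ia_{ij}=1$, these classes have sum $-K_X$. The function $\min\langle P_i,\cdot\,\rangle$ is linear on the cones over the faces of $\Delta$, and the vertices of $\Delta$ are among the $v_j$. Therefore $P_i$ is defined by the inequalities $\langle m,v_j\rangle\geq-a_{ij}$, and its lattice points give all the monomials of degree $L_i$. So $P=\Delta^*$, and Theorem \ref{main} applies.
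\end{proof}

\section{Examples}

We first check that for $r\geq 2$ the hypotheses of Theorem \ref{main} do not force $\Delta$ to be reflexive. Take the familiar complete intersection of degrees $3$ and $4$ in $\PP(1,1,1,1,1,2)$. The variable $x_6$ of weight two has exponent at most $3$ in $f_1f_2$. So $P$ has a facet on the hyperplane $\langle m,v_6\rangle=2$, and $-v_6/2$ is a vertex of $\Delta$. Five of the maximal cones are unimodular, and on these \eqref{phi} reads $\varphi=\sum w_j$. On the remaining cone $\Cone(v_1,\dots,v_5)$ it reads $\varphi=\sum w_j-\min w_j$, and the lattice points have $w\in\ZZ^5$ or $w\in(\frac12+\ZZ)^5$. Hence the fan is $\Delta$-maximal.

Next we show that the theorem fails for $n=4$, even when $\Delta$ is reflexive and $X$ is smooth. Let $v_0,\dots,v_5$ be the ray generators of the fan of $\PP^5$, and let
$$\Delta=\Conv(v_0,\dots,v_5,-v_0,-v_5).$$
The vertices of a facet are one of $\pm v_0$, one of $\pm v_5$, and three of $v_1,\dots,v_4$. They form a lattice basis, so $\Delta$ is reflexive and its nonzero lattice points are its vertices. The blowup of $\PP^5$ at the two torus-fixed points of the line $x_1=\cdots=x_4=0$ therefore has a $\Delta$-maximal fan. Its anticanonical sections are the sextics of degree at most two in each of $x_0$ and $x_5$. All of them vanish to order at least two along the line, so $Y$ is singular along a curve. Thus the bound in Proposition \ref{codim} is attained.

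Finally, the linear systems must be complete. Consider a generic quintic in $\PP^4$ among those which are singular at a given torus-fixed point, and define $P$ and $\varphi$ from its monomials. On the cone of that point we have $\varphi=\sum w_j-2\min w_j$, and on the other maximal cones $\varphi=\sum w_j$. So the fan of $\PP^4$ is $P^*$-maximal, but the quintic has a node.

\section{Application: Crepant resolutions}

A Calabi-Yau threefold with canonical singularities need not have a projective crepant resolution. We now show that generic anticanonical complete intersections do have one. We make no assumption on $P$, and $\Sigma$ is no longer assumed to be maximal along $Y$. We call a threefold $Y\subseteq X$ \emph{well-formed} if $\dim(Y\cap\Sing X)\leq 1$.

We use the following theorem of Musta\c{t}\u{a} \cite{Mu}: if a complex variety is locally a complete intersection and has canonical singularities, then its scheme of $m$-jets is irreducible for every $m$.

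\begin{lemma}\label{positive}
Let $n=3$. Suppose that $Y$ is a well-formed normal threefold with canonical singularities and no component in the toric boundary. If $\orb(\sigma)$ meets $Y$, then $\varphi>0$ on $\sigma\setminus\{0\}$.
\end{lemma}

\begin{proof}
Number the rays so that $\Cone(v_1,\dots,v_d)$ is a maximal cone containing $\sigma$. Setting $x_j=1$ for $j>d$ gives a finite cover of the corresponding affine chart by $\CC^d$, which is \'etale over the smooth locus of $X$. Let $\widetilde Y\subseteq\CC^d$ be defined by the $f_i$. It is a complete intersection of dimension three, and $\widetilde Y\to Y$ is \'etale in codimension one. So $\widetilde Y$ is normal by Serre's criterion. Finite covers that are \'etale in codimension one preserve log terminal singularities \cite[Proposition 5.20]{KM}. As $\widetilde Y$ is Gorenstein, its singularities are canonical. By Musta\c{t}\u{a}'s theorem, applied to each component, the $m$-jets of $\widetilde Y$ lying over the coordinate hyperplanes form a set of dimension less than $3(m+1)$.

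Let $w\in\NN^d$ be nonzero and supported on the rays of $\sigma$, let $v=\sum w_jv_j$, and let $m$ be large. The $m$-jets of $\CC^d$ on which each $x_j$ vanishes to order at least $w_j$ form an affine space of dimension $d(m+1)-\sum w_j$. On this space, the vanishing of $f_i$ imposes at most $m+1-\ord_wf_i$ equations. These equations have a common solution, namely a constant jet at a point over $Y\cap\orb(\sigma)$. By \eqref{phi}, the solution set has dimension at least $3(m+1)-\varphi(v)$. It lies over the coordinate hyperplanes, so $\varphi(v)>0$. The lemma follows because $\varphi$ is linear on the cones of a rational fan.
\end{proof}

\begin{thm}\label{crepant}
Let $X$ be a complete simplicial toric variety of dimension $r+3$, and let $Y\subseteq X$ be the generic complete intersection of effective classes $L_1,\dots,L_r$ with sum $-K_X$. Suppose that $Y$ is a well-formed normal threefold with canonical singularities and no component in the toric boundary. Then there is a projective birational toric morphism $X'\to X$ such that the strict transform $Y'$ of $Y$ is smooth and $Y'\to Y$ is crepant.
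\end{thm}

\begin{proof}
Consider the cones of $\Sigma$ whose orbits meet $Y$. By Lemma \ref{positive}, they contain only finitely many lattice points with $\varphi=1$. By \eqref{phi}, these points include their ray generators. Let $\Sigma'$ be obtained from $\Sigma$ by successive star subdivisions at the remaining such points. Then $\Sigma'$ is complete and simplicial, and $X'=X(\Sigma')\to X$ is projective.

Represent each $L_i$ by a toric divisor $\sum_ja_{ij}D_j$, in such a way that $\sum_ia_{ij}=1$ for all $j$. Then $f_i$ corresponds to a Laurent polynomial with Newton polytope $P_i$, and $P=P_1+\cdots+P_r$. Define $L'_i$ on $X'$ by keeping the coefficients $a_{ij}$ and giving each new ray generator $v$ the coefficient $-\min\langle P_i,v\rangle$. Since $\varphi(v)=1$, we have $\sum L'_i=-K_{X'}$. The new inequalities remove no lattice point of $P_i$. So $L'_i$ has the same sections as $L_i$, and the function $\varphi$ is unchanged.

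The generic member of $|L'_i|$ contains no exceptional divisor, so it is the strict transform of the generic member of $|L_i|$. Therefore the generic complete intersection $Y'\subseteq X'$ maps into $Y$. Any cone of $\Sigma'$ whose orbit meets $Y'$ is thus contained in a cone of $\Sigma$ whose orbit meets $Y$. By construction, $\Sigma'$ is maximal along $Y'$.

By Theorem \ref{main}, $Y'$ is smooth and is the closure of its intersection with the torus, so it is the strict transform of $Y$. It also carries a nowhere vanishing $3$-form. This form has no zeros or poles along any divisor of $Y$, so it trivializes $K_Y$ as well. Hence $Y'\to Y$ is crepant.
\end{proof}

\end{document}
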